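\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\Cantor}{\{0,1\}^{\N_0}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\uE}{\overline{\mathrm{E}}}
\newcommand{\EM}{\overline{\mathrm{E}}_{\PP}}
\newcommand{\EG}{\overline{\mathrm{E}}_{\mathrm{G}}}
\newcommand{\PM}{\overline{\mathrm{P}}_{\PP}}
\newcommand{\PG}{\overline{\mathrm{P}}_{\mathrm{G}}}
\newcommand{\At}{\Omega_{\mathrm{at}}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}

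\title{Global Upper Expectations for Discrete-Time Stochastic Processes:\\ When Exactly Are They the Same?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T'Joens and De Bock proved that the measure-theoretic and game-theoretic upper expectations of a finite-state process coincide on bounded below Borel variables, and asked whether they coincide everywhere. We show that they do not, and determine how far the equality extends. For countable state spaces and arbitrary local models, it holds on all bounded below variables if and only if the compatible measures are dominated away from their atoms. It holds for every process on all bounded below $\Sig$ variables if and only if $\aleph_1$ is inaccessible to reals, and this hypothesis is already necessary for coanalytic events. In Solovay's model it holds on all bounded below variables. Finally, every stationary finite-state model that is neither precise nor vacuous has a universally measurable event with upper probability zero in the first sense and one in the second.
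\end{abstract}

\noindent\textbf{Keywords:} upper expectation, imprecise probabilities, supermartingale, Ville's theorem, universal measure zero, coanalytic set

\section{Introduction}

Suppose that the transition probabilities of a discrete-time process are only known to lie in certain sets. An upper expectation for a function of the entire path can then be obtained by maximising over all compatible probability measures, or by minimising over the initial capitals from which the function can be hedged. T'Joens and De Bock \cite{TB} showed that, for finite state spaces, these measure-theoretic and game-theoretic constructions give the same value to every bounded below Borel (or analytic) variable, and to every monotone limit of finitary gambles. They left open whether the same is true for all variables. The question is natural, because for precise transition probabilities no measurability is needed \cite[Theorem~14]{TBC}.

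We answer this question and enlarge the domain of the equality in two directions. Throughout, the state space may be countably infinite, and the local sets need be neither closed nor convex.

The first direction keeps the process arbitrary and admits more variables. Theorem~\ref{thm:sigma} replaces the analytic variables by the $\Sig$ variables, under the hypothesis that $\aleph_1$ is inaccessible to reals. It may seem odd that set theory should enter, but it has to. By Theorem~\ref{thm:stationary}, this hypothesis follows from the equality for the coanalytic events of a single imprecise coin. Theorem~\ref{thm:solovay} shows that in Solovay's model the equality holds for all bounded below variables.

The second direction keeps the variable arbitrary and needs only the usual axioms, ZFC. Theorem~\ref{thm:tame} gives a necessary and sufficient condition on the process for the equality to hold on all bounded below variables. For stationary finite-state models the condition holds only in the precise and vacuous cases, and in all other cases some event has upper probability zero in one model and one in the other. The lower bound on the variables cannot be dropped either (Example~\ref{ex:unbounded}).

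The central arguments are given in the main text. The proofs of the lemmas are collected in the appendix, and Section~\ref{sec:relation} identifies the ideas that we have borrowed.

\section{Local Uncertainty Models}

The \emph{state space} $\X$ is a non-empty finite or countably infinite set. A \emph{situation} is a finite word $s\in\X^*$, with length $|s|$; the empty word is $\square$. We write $st$ for concatenation and call $st$ an \emph{extension} of $s$, a strict one if $t\neq\square$. An \emph{antichain} is a set of situations none of which strictly extends another.

An \emph{imprecise probability tree} $\PP$, or simply a tree, assigns to each situation $s$ a non-empty set $\PP_s$ of probability mass functions on $\X$. A \emph{compatible precise tree} $p\sim\PP$ is a choice of $p(\cdot|s)\in\PP_s$ for every $s$. The local upper expectations are
\[
\overline{\mathrm{Q}}_s(h):=\sup_{\rho\in\PP_s}\sum_{x\in\X}\rho(x)h(x)
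\]
for bounded below $h\colon\X\to\mathbb{R}$. We call $\PP$ \emph{standard} if $\X$ is finite and each $\PP_s$ is closed and convex; this is the setting of \cite{TB}. We call $\PP$ \emph{stationary} if $\PP_s$ does not depend on $s$.

\section{The Global Models}\label{sec:global}

\subsection{Preliminaries}

The set of \emph{paths} is the Polish space $\Omega:=\X^{\N}$. The first $n$ states of a path $\omega$ form the situation $\omega^n$, and we use the same notation for initial segments of other sequences. The set of paths through $s$ is $\Gamma(s)$, and $\Gamma(F):=\bigcup_{s\in F}\Gamma(s)$ for $F\subseteq\X^*$. An \emph{event} is any subset of $\Omega$, a \emph{variable} is any map $f\colon\Omega\to[-\infty,+\infty]$, and a \emph{gamble} is a bounded variable.

Analytic sets are continuous images of Borel sets, coanalytic sets are their complements, and $\Sig$ sets are continuous images of coanalytic sets. The $\Sig$ sets include the $\sigma$-algebra generated by the analytic sets. A set is \emph{universally measurable} if it is measurable for the completion of every Borel probability measure; analytic and coanalytic sets are. See \cite{Kechris} for these notions. We call a variable $f$ analytic, or $\Sig$, if $\{f>r\}$ is so for every real $r$.

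\subsection{Measure-Theoretic Global Upper Expectations}

For $p\sim\PP$ and $s\in\X^*$, let $\Prob_p(\cdot|s)$ be the Borel probability measure that is carried by $\Gamma(s)$ and uses the transition probabilities $p$ from $s$ onwards. Its expectation is $\E_p(\cdot|s)$, and $\Prob_p(t|s)$ abbreviates $\Prob_p(\Gamma(t)|s)$. As in \cite{TB}, we put
\[
\uE_p(f|s):=\inf\{\E_p(g|s)\colon g\geq f,\ g\text{ Borel and bounded below}\},\qquad
\EM(f|s):=\sup_{p\sim\PP}\uE_p(f|s).
\]
We will often use L\'evy's upward theorem: if $g$ is a Borel gamble, then $\E_p(g|\omega^n)\to g(\omega)$ for $\Prob_p(\cdot|s)$-almost all $\omega$.

\subsection{Game-Theoretic and Axiomatic Global Upper Expectations}

A \emph{supermartingale} is here a bounded below map $M\colon\X^*\to\mathbb{R}$ with $\overline{\mathrm{Q}}_s(M(s\,\cdot))\leq M(s)$ for all $s$. Writing $\liminf M$ for the variable $\omega\mapsto\liminf_n M(\omega^n)$, we define, for gambles $f$,
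\[
\EG(f|s):=\inf\{M(s)\colon M\text{ a supermartingale},\ \liminf M\geq f\text{ on }\Gamma(s)\}.
\]
Again as in \cite{TB}, this is extended to bounded below variables by $\EG(f|s):=\lim_{c\to+\infty}\EG(f\wedge c|s)$, and then to all variables by $\EG(f|s):=\lim_{c\to-\infty}\EG(f\vee c|s)$. For standard trees, $\EG$ equals the axiomatic upper expectation of \cite[Theorem~6]{TBC}, so all our results apply to that third model too.

We say that the global models \emph{coincide on} $f$ if $\EM(f|s)=\EG(f|s)$ for all $s$. For the indicator of an event $A$ we write $\PM(A|s)$ and $\PG(A|s)$, and we omit $s$ when $s=\square$.

\subsection{Polar Events and Null Events}

Call an event $A$ \emph{polar} if $\PM(A|s)=0$ for all $s$, and \emph{null} if $\PG(A|s)=0$ for all $s$. Thus $A$ is polar when it has outer measure zero for every $\Prob_p(\cdot|s)$. Let $\Sm$ be the set of supermartingales with values in $[0,1]$.

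\begin{lemma}\label{lem:basic}
For any tree $\PP$, the following statements hold.
\begin{enumerate}[label=\upshape(\roman*),itemsep=0pt]
\item $\Sm$ is closed under pointwise infima of non-empty families.
\item If $M\in\Sm$, $p\sim\PP$ and $F$ is a finite antichain of extensions of $s$, then $\sum_{t\in F}\Prob_p(t|s)M(t)\leq M(s)$.
\item If $0\leq f\leq1$, then $\EM(f|s)\leq\EG(f|s)=\inf\{M(s)\colon M\in\Sm,\ \liminf M\geq f\text{ on }\Omega\}$.
\item The polar events and the null events are both closed under subsets and countable unions.
\item If $f$ is bounded below, then $\EM(f|s)=\lim_{c\to+\infty}\EM(f\wedge c|s)$.
\end{enumerate}
\end{lemma}

We also need a form of the game-theoretic L\'evy law of Shafer, Vovk and Takemura \cite{SVT}. For a sequence $\mathbf{M}=(M_i)_{i\in\N}$ in $\Sm$, let $\Ex(\mathbf{M})$ be the set of paths along which every $M_i$ tends to $1$ but $\inf_iM_i$ does not.

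\begin{lemma}\label{lem:levy}
For every sequence $\mathbf{M}$ in $\Sm$, the event $\Ex(\mathbf{M})$ is null.
\end{lemma}

Note that, since $\X^*$ is countable, every non-empty subset of $\Sm$ contains a sequence with the same infimum.

By Lemma~\ref{lem:basic}(iii), null events are polar. Our whole problem comes down to the converse.

\begin{proposition}\label{prop:reduction}
Let $\mathcal{A}$ be a class of events that is closed under intersection with Borel sets, and whose polar members are all null. Then the global models coincide on every bounded below variable $f$ such that $\{f>r\}\in\mathcal{A}$ for all real $r$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(v) it suffices to treat the cuts $f\wedge c$. On gambles, both models commute with increasing affine maps. So we may assume that $0\leq f\leq1$ and that $\{f>r\}\in\mathcal{A}$ for $0<r<1$. Let $W(s):=\EM(f|s)$.

First, $W\in\Sm$. Fix $s$, $\rho\in\PP_s$ and $\epsilon>0$, and choose $p_x\sim\PP$ with $\uE_{p_x}(f|sx)>W(sx)-\epsilon$ for each $x\in\X$. Let $p\sim\PP$ use $\rho$ in $s$ and $p_x$ in the extensions of $sx$. Every Borel $g\geq f$ satisfies $\E_p(g|s)=\sum_x\rho(x)\E_{p_x}(g|sx)$. Hence $W(s)\geq\sum_x\rho(x)W(sx)-\epsilon$, as required.

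Second, $D:=\{\liminf W<f\}$ is polar. Fix $p\sim\PP$. Taking the infimum of countably many Borel majorants of $f$, we find a Borel $g$ with $f\leq g\leq1$ and $\E_p(g|t)=\uE_p(f|t)$ for all $t$. Then $W(\omega^n)\geq\E_p(g|\omega^n)\to g(\omega)\geq f(\omega)$ almost surely under each $\Prob_p(\cdot|s)$.

Now $D$ is the union of the events $\{f>r\}\cap\{\liminf W<r\}$ over rational $r\in(0,1)$. These are polar members of $\mathcal{A}$, so $D$ is null. Given $s$ and $\epsilon>0$, take $M\in\Sm$ with $M(s)<\epsilon$ that tends to $1$ on $D$. The supermartingale $W+M$ satisfies $\liminf(W+M)\geq f$, so $\EG(f|s)\leq W(s)+\epsilon$. Lemma~\ref{lem:basic}(iii) gives the opposite inequality.
\end{proof}

\section{An Equality Beyond the Analytic Variables}\label{sec:beyond}

Choquet's capacitability theorem, on which \cite{TB} relies, stops at the analytic sets. We replace it by a transfinite iteration of optimal stopping problems. For $g\colon\X^*\to[0,1]$, let
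\[
Rg(s):=\sup\sum_{t\in F}\Prob_p(t|s)g(t),
\]
where the supremum is over all $p\sim\PP$ and all finite antichains $F$ of extensions of $s$.

Let $\Lambda$ be a non-empty set of labels, of any cardinality. A \emph{scheme} over $\Lambda$ is a set $T\subseteq\bigcup_{n\geq1}\X^n\times\Lambda^n$, and its \emph{projection} is
\[
\pr(T):=\{\omega\in\Omega\colon(\exists\beta\in\Lambda^{\N})(\forall n\geq1)\ (\omega^n,\beta^n)\in T\}.
\]
Given a family $V=(V_u)_{u\in\Lambda^*}$ in $\Sm$, we define a new family $\Psi V$ as follows. For $u\in\Lambda^n$,
\begin{equation}\label{eq:psi}
(\Psi V)_u:=Rg_u,\quad\text{where }g_u(t):=\sup\{V_{u\ell}(t)\colon\ell\in\Lambda,\ |t|>n,\ (t^{n+1},u\ell)\in T\}
\end{equation}
and $\sup\emptyset:=0$. The empty word of labels is also denoted by $\square$.

\begin{lemma}\label{lem:scheme}
\upshape(i) \itshape The operator $R$ is monotone, and $g\leq Rg\in\Sm$ for every $g\colon\X^*\to[0,1]$.

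\upshape(ii) \itshape If a family $V$ in $\Sm$ satisfies $V\leq\Psi V$ and $V_\square$ is not identically zero, then $\pr(T)$ is not polar.
\end{lemma}

Put $V^0_u:=1$, $V^{\xi+1}:=\Psi V^\xi$, and $V^\xi_u:=\inf_{\eta<\xi}V^\eta_u$ for limit ordinals $\xi$. All these functions lie in $\Sm$. Since $\Psi$ is monotone, the families $V^\xi$ are non-increasing in $\xi$, so there is a least ordinal $\xi^*$ with $V^{\xi^*+1}=V^{\xi^*}$. Call $T$ \emph{countably controlled} if there is a countable set $\mathcal{Z}$ of sequences in $\Sm$ with the following property: for every $u\in\Lambda^*$ and every limit $\xi\leq\xi^*$, some sequence in $\mathcal{Z}$ has all its terms in $\{V^\eta_u\colon\eta<\xi\}$ and has infimum $V^\xi_u$.

\begin{proposition}\label{prop:controlled}
If $T$ is countably controlled and $\pr(T)$ is polar, then $\pr(T)$ is null.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:basic}(iv) and~\ref{lem:levy}, it suffices to show that $\pr(T)\subseteq\bigcup_{\mathbf{M}\in\mathcal{Z}}\Ex(\mathbf{M})$. Suppose that $\omega\in\pr(T)$, with witness $\beta$, lies outside this union. We prove by induction on $\xi\leq\xi^*$ that
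\[
\lim_{m\to\infty}V^\xi_{\beta^n}(\omega^m)=1\quad\text{for all }n\geq0.
\]
This is clear for $\xi=0$. At successors, Equation~\eqref{eq:psi} and $Rg\geq g$ give $V^{\xi+1}_{\beta^n}(\omega^m)\geq V^\xi_{\beta^{n+1}}(\omega^m)$ for $m>n$. At a limit $\xi$, the function $V^\xi_{\beta^n}$ is the infimum of some $\mathbf{M}\in\mathcal{Z}$ whose terms all tend to $1$ along $\omega$, and $\omega\notin\Ex(\mathbf{M})$.

In particular, $V^{\xi^*}_\square$ is not identically zero. As $V^{\xi^*}=\Psi V^{\xi^*}$, Lemma~\ref{lem:scheme}(ii) contradicts the polarity of $\pr(T)$.
\end{proof}

The point is that $\Lambda$ and $\xi^*$ may be uncountable. A sequence of supermartingales is coded by one real, so it is enough that the iteration can be carried out in a model of set theory with only countably many reals. The hypothesis that provides such models is
\begin{equation}\tag{I}\label{eq:I}
\aleph_1^{L[a]}<\aleph_1\quad\text{for every }a\subseteq\N,
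\end{equation}
which is expressed by saying that $\aleph_1$ is inaccessible to reals. It is equivalent to every $L[a]$ containing only countably many reals. We use the following classical results \cite[Chapters~25 and~26]{Jech}, identifying $\X$ with $\N$ or an initial segment of it.
\begin{enumerate}[label=D\arabic*.,ref=D\arabic*,itemsep=0pt]
\item\label{D:shoenfield} Every analytic event is the projection of a scheme over $\N$. Every $\Sig$ event is the projection of a scheme over the ordinal $\aleph_1$ that belongs to $L[a]$ for some $a\subseteq\N$ (Shoenfield).
\item\label{D:thin} Hypothesis~\eqref{eq:I} holds if and only if every uncountable coanalytic subset of the Cantor space has a non-empty perfect subset.
\item\label{D:strength} Hypothesis~\eqref{eq:I} fails in $L$. Over ZFC, it is equiconsistent with the existence of an inaccessible cardinal.
\end{enumerate}

To move the tree into an inner model, we first make it countable.

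\begin{lemma}\label{lem:absolute}
\upshape(i) \itshape For every tree $\PP$ there is a tree $\PP'$ with countable local sets that has the same null events, and for which every $\PP$-polar event is polar.

\upshape(ii) \itshape Suppose that the local sets are countable and that $a\subseteq\N$ codes an enumeration of each of them. Then membership of $\Sm$ and the operator $R$ are absolute for transitive models of ZFC that contain $a$.
\end{lemma}

We can now prove our first main result.

\begin{theorem}\label{thm:sigma}
For any tree $\PP$, the global models coincide on all bounded below analytic variables. If \eqref{eq:I} holds, they coincide on all bounded below $\Sig$ variables.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reduction}, it suffices to show that a polar event $A$ of the relevant class is null. By Lemma~\ref{lem:absolute}(i), we may assume for this that the local sets are countable. Write $A=\pr(T)$ as in \ref{D:shoenfield}. By Proposition~\ref{prop:controlled}, we need only check that $T$ is countably controlled.

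If $A$ is analytic, there are countably many pairs $(u,s)$. For each of them, $V^{\xi+1}_u(s)<V^\xi_u(s)$ holds for only countably many $\xi$. So $\xi^*$ is countable, and we obtain $\mathcal{Z}$ by choosing one sequence for each $u$ and each limit $\xi\leq\xi^*$.

If $A$ is $\Sig$, take $a$ such that $T\in L[a]$ and $a$ also codes the local sets. By Lemma~\ref{lem:absolute}(ii) and the absoluteness of suprema and infima, the recursion that defines $V^\xi$ gives the same result in $L[a]$. For every $u$ and every limit $\xi$, the set $\{V^\eta_u\colon\eta<\xi\}$ therefore belongs to $L[a]$, and we can choose within $L[a]$ a sequence from it with the same infimum. So let $\mathcal{Z}$ consist of all sequences in $\Sm$ that belong to $L[a]$. These are coded by reals of $L[a]$, so $\mathcal{Z}$ is countable by \eqref{eq:I}.
\end{proof}

The same method reaches all definable variables in Solovay's model. Let $\kappa$ be inaccessible in a model $\mathfrak{M}$ of ZFC, and let $\mathfrak{M}[G]$ be a generic extension by the L\'evy collapse that turns $\kappa$ into $\aleph_1$. By \emph{definable} we mean definable in $\mathfrak{M}[G]$ from reals and ordinals; this covers all projective sets. For every real $a\in\mathfrak{M}[G]$, the model $\mathfrak{N}:=\mathfrak{M}[a]$ has the following properties \cite{Solovay}, \cite[Chapter~26]{Jech}.
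\begin{enumerate}[label=S\arabic*.,ref=S\arabic*,itemsep=0pt]
\item\label{S:small} $\kappa$ is inaccessible in $\mathfrak{N}$. Hence, if a set has size less than $\kappa$ in $\mathfrak{N}$, its power set in $\mathfrak{N}$ is countable in $\mathfrak{M}[G]$.
\item\label{S:generic} Every real of $\mathfrak{M}[G]$ lies in a generic extension of $\mathfrak{N}$ by a partial order of size less than $\kappa$ in $\mathfrak{N}$.
\item\label{S:formula} If $A\subseteq\Omega$ is definable from $a$ and ordinals, there is a formula $\psi$ with parameters in $\mathfrak{N}$ such that, for all paths $\omega\in\mathfrak{M}[G]$, $\omega\in A$ if and only if $\mathfrak{N}[\omega]\models\psi(\omega)$.
\end{enumerate}

\begin{theorem}\label{thm:solovay}
In $\mathfrak{M}[G]$, for any tree $\PP$, the global models coincide on all definable bounded below variables. In the inner model $L(\mathbb{R})$ of $\mathfrak{M}[G]$, which satisfies ZF and dependent choice, they coincide for every tree on all bounded below variables.
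\end{theorem}

\begin{proof}
Work in $\mathfrak{M}[G]$. As before, it suffices to show that a definable polar event $A$ is null, and we may assume that the local sets are countable. Let $a$ code these sets and the real parameters of $A$. Put $\mathfrak{N}:=\mathfrak{M}[a]$, take $\psi$ from \ref{S:formula}, and let $\mathcal{Z}\in\mathfrak{N}$ be the set of sequences in $\Sm$ that belong to $\mathfrak{N}$. By \ref{S:small}, $\mathcal{Z}$ is countable. So we are done if $A\subseteq\bigcup_{\mathbf{M}\in\mathcal{Z}}\Ex(\mathbf{M})$.

Suppose not. By \ref{S:generic}, there are in $\mathfrak{N}$ a partial order of size less than $\kappa$, a name $\dot\omega$ and a condition $q_0$ that forces
\[
\dot\omega\text{ is a path},\qquad\mathfrak{N}[\dot\omega]\models\psi(\dot\omega),\qquad\dot\omega\notin\Ex(\mathbf{M})\text{ for all }\mathbf{M}\in\mathcal{Z}.
\]
Let $\Lambda$ be the set of conditions $q\leq q_0$. For $q\in\Lambda$, define in $\mathfrak{N}$
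\[
\mathcal{F}_q:=\{M\in\Sm\cap\mathfrak{N}\colon q\Vdash M(\dot\omega^m)\to1\},\qquad U_q:=\inf\mathcal{F}_q.
\]
The set $\mathcal{F}_q$ contains the constant $1$, and $U_q$ is the infimum of some $\mathbf{M}\in\mathcal{Z}$ with terms in $\mathcal{F}_q$. Since $q$ forces $\dot\omega\notin\Ex(\mathbf{M})$, we get $U_q\in\mathcal{F}_q$. In particular, $U_{q_0}$ is not identically zero.

By \ref{S:small}, the dense open subsets of the partial order that belong to $\mathfrak{N}$ can be listed as $D_1,D_2,\dots$ Define a scheme $T$ over $\Lambda$ by
\[
(x_1\cdots x_n,\,q_1\cdots q_n)\in T\iff q_n\leq q_{n-1},\ q_n\in D_n\text{ and }q_n\Vdash\dot\omega^n=x_1\cdots x_n.
\]
A witness for $\omega\in\pr(T)$ generates an $\mathfrak{N}$-generic filter that contains $q_0$ and interprets $\dot\omega$ as $\omega$. Hence $\pr(T)\subseteq A$ by \ref{S:formula}.

Put $V_\square:=U_{q_0}$ and $V_{q_1\cdots q_n}:=U_{q_n}$. Fix $u=q_1\cdots q_n$ with $n\geq0$. The function $g_u$ in Equation~\eqref{eq:psi} belongs to $\mathfrak{N}$, because its definition involves only the single set $D_{n+1}$ from our list. The conditions $q\in D_{n+1}$ that lie below $q_n$ and decide $\dot\omega^{n+1}$ are dense below $q_n$. Each of them forces that $g_u(\dot\omega^m)\geq U_q(\dot\omega^m)$ for $m>n$, and therefore that $g_u(\dot\omega^m)\to1$. So $q_n$ forces this convergence too. It follows that $Rg_u\in\mathcal{F}_{q_n}$, whence $V_u\leq Rg_u$. Thus $V\leq\Psi V$, and Lemma~\ref{lem:scheme}(ii) shows that $\pr(T)$ is not polar. This contradicts $\pr(T)\subseteq A$.

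For the second statement, note that every variable in $L(\mathbb{R})$ is definable. Precise trees, Borel variables and supermartingales are all coded by reals, so both upper expectations have the same values in $L(\mathbb{R})$ as in $\mathfrak{M}[G]$.
\end{proof}

\section{An Equality for All Bounded Below Variables}\label{sec:tame}

We return to ZFC and ask for which trees no regularity of the variable is needed. Let $\overline{p}(x|s):=\sup_{\rho\in\PP_s}\rho(x)$, and consider the Borel set
\[
\At:=\Big\{\omega\in\Omega\colon\sum_{n\geq0}\big(1-\overline{p}(\omega_{n+1}|\omega^n)\big)<\infty\Big\}.
\]
The next lemma shows that it consists of the paths that are atoms of some $\Prob_p(\cdot|s)$.

\begin{lemma}\label{lem:atoms}
If $\omega\in\At$, then $\{\omega\}$ is not polar. If $\omega\notin\At$, then $\PM(\Gamma(\omega^m)|s)\to0$ for every $s$.
\end{lemma}

We call $\PP$ \emph{tame} if there is a Borel probability measure $\mu$ on $\Omega$ such that every Borel set $B\subseteq\Omega\setminus\At$ with $\mu(B)=0$ is polar. Precise trees are tame, as we can take for $\mu$ a mixture of the countably many measures $\Prob_p(\cdot|s)$.

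\begin{proposition}\label{prop:tame}
If $\PP$ is tame, then every polar event is null.
\end{proposition}

\begin{proof}
A dominated family of finite measures has a countable subfamily with the same common sets of measure zero \cite{HS}. Applying this to the restrictions of the measures $\Prob_p(\cdot|s)$ to $\Omega\setminus\At$, we find countably many pairs $(p_i,s_i)$ such that a Borel subset of $\Omega\setminus\At$ is polar once it has measure zero for all $\Prob_{p_i}(\cdot|s_i)$. A polar event $A$ is contained in a Borel set $B$ that has measure zero for all of these, and it misses $\At$ by Lemma~\ref{lem:atoms}. So $A$ is contained in the polar Borel set $B\setminus\At$, which is null by the first part of Theorem~\ref{thm:sigma}.
\end{proof}

For the converse, we show that a tree that is not tame offers an unending supply of both choice and chance. Let $\epsilon_n:=2^{-n-2}$.

\begin{lemma}\label{lem:branching}
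Suppose that $\PP$ is not tame. Then there are finite antichains $\Theta_0=\{s_0\},\Theta_1,\dots$ and, for every $n$ and $s\in\Theta_n$, two disjoint sets $F_0(s)$ and $F_1(s)$ of strict extensions of $s$, such that $\Theta_{n+1}=\bigcup_{s\in\Theta_n}(F_0(s)\cup F_1(s))$ and, for $i\in\{0,1\}$,
\begin{enumerate}[label=\upshape B\arabic*.,ref=B\arabic*,itemsep=0pt]
\item\label{B:choice} $\PM(\Gamma(F_i(s))|s)>1-\epsilon_n$;
\item\label{B:chance} $\PM(\Gamma(t)|s)\leq1/4$ for all $t\in F_i(s)$.
\end{enumerate}
\end{lemma}

A set $Z\subseteq\Cantor$ has \emph{universal measure zero} if it has outer measure zero for every atomless finite Borel measure. Such sets allow us to form uncountable unions of polar events.

\begin{lemma}\label{lem:gluing}
Let $B\subseteq\Omega$ be Borel, let $\pi\colon B\to\Cantor$ be Borel, and let $Z\subseteq\Cantor$ have universal measure zero. If $A_z\subseteq\pi^{-1}(\{z\})$ is a polar Borel set for every $z\in Z$, then $\bigcup_{z\in Z}A_z$ is universally measurable and polar.
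\end{lemma}

Grzegorek \cite{Grzegorek} proved in ZFC that some set of universal measure zero has the same cardinality as some set of positive outer Lebesgue measure. By the isomorphism theorem for measures \cite[Theorem~17.41]{Kechris}, Lebesgue measure may be replaced by any atomless Borel probability measure on a Polish space. We use the second set to prescribe the chance moves, and the first to attach to each prescription a tag that is spelled out by the choices. The tags make the resulting event polar. They do not help a gambler, because they can be revealed arbitrarily slowly.

\begin{proposition}\label{prop:wild}
If $\PP$ is not tame, there is a universally measurable polar event $A$ with $\sup_s\PG(A|s)=1$.
\end{proposition}

\begin{proof}
Take the sets from Lemma~\ref{lem:branching}. For $s\in\Theta_n$ and $i\in\{0,1\}$, choose $p\sim\PP$ with $\Prob_p(\Gamma(F_i(s))|s)>1-\epsilon_n$, and let $\lambda_{s,i}$ be the mass function on $F_i(s)$ that is proportional to $\Prob_p(\cdot|s)$. By \ref{B:chance}, its values are at most $1/3$. By Lemma~\ref{lem:basic}(ii),
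\begin{equation}\label{eq:step}
(1-\epsilon_n)\sum_{t\in F_i(s)}\lambda_{s,i}(t)M(t)\leq M(s)\quad\text{for all }M\in\Sm.
\end{equation}
Let $Y$ be the product of all the sets $F_i(s)$, with the product $\lambda$ of the $\lambda_{s,i}$. This is an atomless probability measure on a Polish space. For $b\in\Cantor$ and $y=(y_{s,i})\in Y$, define
\[
\tau_0(b,y):=s_0,\qquad\tau_{n+1}(b,y):=y_{\tau_n(b,y),\,b_n},
\]
and let $\Phi(b,y)$ be the path through all these situations. Note that $\tau_n(b,y)$ depends on $b$ only through $b_0,\dots,b_{n-1}$.

\emph{The event.} A path $\omega\in\bigcap_n\Gamma(\Theta_n)$ passes through a unique $s_n\in\Theta_n$ for each $n$, and so determines a sequence $b$ by $s_{n+1}\in F_{b_n}(s_n)$. For $\omega=\Phi(b,y)$ this recovers $b$. Let $B$ be the Borel set of those $\omega$ for which $b$ has infinitely many ones, at positions $k_0<k_1<\cdots$, and let $\pi(\omega):=(k_j\bmod2)_{j\geq0}$. This map is Borel.

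For $y\in Y$, the set $C_y:=\{\Phi(b,y)\colon b\in\Cantor\}$ is compact. It is also polar. Indeed, each member of $\Theta^y_n:=\{\tau_n(b,y)\colon b\in\Cantor\}$ has length at least $n$ and has two extensions in $\Theta^y_{n+1}$. So \ref{B:chance} gives $\Prob_p(\Gamma(\Theta^y_{n+1})|s)\leq\frac12\Prob_p(\Gamma(\Theta^y_n)|s)$ for all $p\sim\PP$, all $s$ and all $n\geq|s|$.

By Grzegorek's theorem, there are a set $H\subseteq Y$ of outer $\lambda$-measure $h>0$ and a bijection $y\mapsto z(y)$ from $H$ onto a subset of $\Cantor$ of universal measure zero. By Lemma~\ref{lem:gluing},
\[
A:=\bigcup_{y\in H}\big(C_y\cap\pi^{-1}(\{z(y)\})\big)
\]
is universally measurable and polar.

\emph{The event is not null.} Suppose that some $M\in\Sm$ with $M(s_0)<h/4$ tends to $1$ on $A$. Let $\gamma_n:=\prod_{k<n}(1-\epsilon_k)\geq1/2$, and put
\[
N^b_n(y):=\gamma_nM(\tau_n(b,y)),\qquad N^b_\infty:=\liminf_nN^b_n.
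\]
Let $\mathcal{G}_n$ be generated by the coordinates $y_{s,i}$ with $s\in\Theta_0\cup\dots\cup\Theta_{n-1}$. By Equation~\eqref{eq:step}, for each fixed $b$, $(N^b_n)_n$ is an ordinary bounded supermartingale for $\lambda$ and $(\mathcal{G}_n)_n$.

For a finite binary word $w$ and $k\geq|w|$, let $w[k]:=w0^{k-|w|}1$, whose last one is at position $k$. We claim that for $\lambda$-almost all $y$, all words $w$ and both $e\in\{0,1\}$,
\begin{equation}\label{eq:delay}
\Delta_{w,e}(y):=\inf\big\{N^{w[k]0^\infty}_\infty(y)\colon k\geq|w|,\ k\equiv e\bmod2\big\}\leq N^{w0^\infty}_\infty(y).
\end{equation}
Indeed, given $n$, take $k\geq\max\{n,|w|\}$ of parity $e$. The sequences $w[k]0^\infty$ and $w0^\infty$ have the same first $n$ terms. So, almost surely,
\[
\E_\lambda(\Delta_{w,e}|\mathcal{G}_n)\leq\E_\lambda\big(N^{w[k]0^\infty}_\infty\big|\mathcal{G}_n\big)\leq N^{w[k]0^\infty}_n=N^{w0^\infty}_n.
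\]
The left-hand side converges to $\Delta_{w,e}$ almost surely. As there are countably many pairs $(w,e)$, the claim follows.

By Fatou's lemma and Markov's inequality, $\lambda(N^{0^\infty}_\infty\geq1/4)\leq4M(s_0)<h$. We can therefore fix $y\in H$ that satisfies all the inequalities \eqref{eq:delay} and $N^{0^\infty}_\infty(y)<1/4$. We build words $w_0,w_1,\dots$ with $N^{w_j0^\infty}_\infty(y)<1/4$, starting from the empty word. Given $w_j$, append zeros to obtain a word $w$ with $N^{w0^\infty}_{|w|}(y)<1/4$. Then use Equation~\eqref{eq:delay} to find $k\geq|w|$ of parity $z(y)_j$ with $N^{w[k]0^\infty}_\infty(y)<1/4$, and set $w_{j+1}:=w[k]$.

Let $b$ be the limit of these words. The positions of its ones have parities $z(y)$, so $\Phi(b,y)\in A$. But $N^b_n(y)<1/4$, and hence $M(\tau_n(b,y))<1/2$, for infinitely many $n$. This contradiction shows that $\PG(A|s_0)\geq h/4$.

Finally, by Lemma~\ref{lem:basic}(iii), $\PG(A|\cdot)$ is the infimum of a sequence $\mathbf{M}$ in $\Sm$ whose terms tend to $1$ on $A$. Since $A$ is not null, it contains a path outside $\Ex(\mathbf{M})$. Along that path, $\PG(A|\cdot)$ tends to $1$.
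\end{proof}

Combining Propositions~\ref{prop:tame} and~\ref{prop:wild} with Proposition~\ref{prop:reduction}, applied to the class of all events, we obtain the characterisation we were after.

\begin{theorem}\label{thm:tame}
For any tree $\PP$, the following are equivalent:
\begin{enumerate}[label=\upshape(\alph*),itemsep=0pt]
\item the global models coincide on all bounded below variables;
\item they coincide on the indicators of all universally measurable events;
\item $\PP$ is tame.
\end{enumerate}
\end{theorem}

\begin{example}
Let $\X=\{0,1\}$ and allow $p(1|s)\in[\frac12-\delta_{|s|},\frac12+\delta_{|s|}]$, where $0\leq\delta_n\leq\frac14$. Then $\At=\emptyset$, and the global models coincide on all bounded below variables if and only if $\sum_n\delta_n^2<\infty$. If the sum is finite, the likelihood ratios of any $p\sim\PP$ with respect to the fair coin have second moments at most $\prod_n(1+4\delta_n^2)$, so the fair coin dominates. If it is infinite, divide time into finite blocks on each of which $\sum\delta_n^2\geq1$. For a set $J$ of blocks, take the product measure with bias $\delta_n$ in the blocks of $J$ and no bias elsewhere. By Kakutani's theorem, two such measures are singular when the sets $J$ differ in infinitely many blocks. This gives uncountably many pairwise singular measures, which no probability measure dominates.
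\end{example}

The lower bound on the variables is needed in Theorems~\ref{thm:sigma}, \ref{thm:solovay} and~\ref{thm:tame}, even for a standard tame tree and a real-valued Borel variable.

\begin{example}\label{ex:unbounded}
Let $\X=\{0,1\}$. Allow all mass functions in the situations $0^n$, $n\geq0$, and only the fair coin elsewhere. This tree is tame, with the fair coin as $\mu$, because $0^\infty\in\At$. Let $f$ equal $-1$ on the path $0^\infty$, $-2^n$ on $\Gamma(0^n1^{n+1})$ for $n\geq0$, and $0$ elsewhere. For every $p\sim\PP$ and every $n$ we have $\E_p(f|0^n1)=-1$, and so $\EM(f)=-1$. For $c<0$, however, a precise tree that moves to $0^n1$ with certainty gives $f\vee c$ an expectation of at least $c2^{-n}$. Hence $\EG(f\vee c)=\EM(f\vee c)=0$ for all $c<0$, and $\EG(f)=0$.
\end{example}

\section{The Extent of the Equality for Stationary Models}\label{sec:stationary}

It remains to show that Theorem~\ref{thm:sigma} needs hypothesis~\eqref{eq:I}. In this section, $\PP$ is standard and stationary, with local set $\mathcal{C}$. We call $\mathcal{C}$ \emph{precise} if it is a singleton, and \emph{vacuous} if it consists of all mass functions supported in some set $D\subseteq\X$. A coin whose probability of heads lies in $[\frac13,\frac23]$ is neither. For such models there is a construction in which any uncountable set of tags defeats the gambler.

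\begin{lemma}\label{lem:words}
If $\mathcal{C}$ is neither precise nor vacuous, there is some $\theta<1$ such that the following exist for every $\epsilon\in(0,1)$:
\begin{enumerate}[label=\upshape(\roman*),itemsep=0pt]
\item a finite antichain $F$ of non-empty words with $\PM(\Gamma(F))>1-\epsilon$ and $\PM(\Gamma(v))\leq\theta$ for all $v\in F$;
\item pairwise disjoint finite sets $E_0,E_1,\dots$ of non-empty words whose union is an antichain, with $\PM(\Gamma(E_k))>1-\epsilon$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:queries}
Suppose that $\mathcal{C}$ is neither precise nor vacuous, and let $\delta>0$. There are a Borel set $B\subseteq\Omega$ and a Borel map $\pi\colon B\to\Cantor$ with polar fibres such that $\PG(\pi^{-1}(Z))\geq1-\delta$ for every uncountable $Z\subseteq\Cantor$.
\end{proposition}

\begin{proof}
Choose $\eta_n\in(0,1)$ such that $\gamma_n:=\prod_{k<n}(1-\eta_k)^2\geq1-\delta$ for all $n$. Apply Lemma~\ref{lem:words} with $\epsilon=\eta_n$, and call the antichain from part (i) $F_n$. There are only countably many continuous maps $\phi\colon\Cantor\to F_n$. So we can assign to each pair $(e,\phi)$, with $e\in\{0,1\}$, its own set $E_n(e,\phi)$ from part (ii). A word in this set announces a bit $e$ and a question $\phi$.

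A \emph{node of stage} $n$ is a word $u_0v_0\cdots u_{n-1}v_{n-1}$ with $u_k\in E_k(e_k,\phi_k)$ for some $(e_k,\phi_k)$, and $v_k\in F_k$. The nodes of stage $n$ form an antichain, and each has a unique decomposition of this form. A path that passes through nodes of all stages therefore determines sequences $(e_n)$, $(\phi_n)$ and $(v_n)$ continuously. For such a path, put $\pi(\omega):=(e_n)_{n\geq0}$. Let $B$ be the Borel set of these paths that satisfy $v_n=\phi_n(\pi(\omega))$ for all $n$, and restrict $\pi$ to $B$.

Fix $z$, and let $O_n$ be the set of nodes of stage $n$ with $v_k=\phi_k(z)$ for all $k<n$. In a member of $O_{n+1}$, the word $v_n$ is determined by $u_n$. Hence $\Prob_p(\Gamma(O_{n+1})|s)\leq\theta\,\Prob_p(\Gamma(O_n)|s)$ for all $p\sim\PP$, all $s$ and all $n\geq|s|$. The fibre $\pi^{-1}(\{z\})$ is contained in every $\Gamma(O_n)$, so it is polar.

Now let $Z$ be uncountable, and let $M\in\Sm$ tend to $1$ on $\pi^{-1}(Z)$. Say that $z$ is \emph{blocked} at a node $t$ of stage $n$ if
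\[
\gamma_{n+1}M(t\,u\,\phi(z))>\gamma_nM(t)\quad\text{for all }\phi\text{ and all }u\in E_n(z_n,\phi).
\]
For each $e\in\{0,1\}$, fewer than $|F_n|$ sequences $z$ with $z_n=e$ are blocked at $t$. For otherwise, some continuous $\phi$ maps $|F_n|$ of them onto $F_n$. By stationarity and Lemma~\ref{lem:basic}(ii), there is a $u\in E_n(e,\phi)$ with $(1-\eta_n)M(tu)\leq M(t)$, and then a $v\in F_n$ with $(1-\eta_n)M(tuv)\leq M(tu)$. As $v=\phi(z)$ for one of the blocked sequences $z$, this is a contradiction.

There are countably many nodes, so some $z\in Z$ is blocked nowhere. Starting from $t_0=\square$, we can then choose nodes $t_{n+1}=t_nu_n\phi_n(z)$ with $u_n\in E_n(z_n,\phi_n)$ such that $\gamma_nM(t_n)$ is non-increasing. The resulting path lies in $\pi^{-1}(\{z\})$, so $M(t_n)\to1$. Hence $M(\square)\geq1-\delta$, and Lemma~\ref{lem:basic}(iii) finishes the proof.
\end{proof}

This leads to our last main result.

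\begin{theorem}\label{thm:stationary}
Let $\PP$ be a standard stationary tree. If its local set is precise or vacuous, the global models coincide on all variables. In every other case there is a universally measurable event $A$ with
\[
\PM(A)=0\quad\text{and}\quad\PG(A)=1,
\]
and the following are equivalent:
\begin{enumerate}[label=\upshape(\alph*),itemsep=0pt]
\item hypothesis \eqref{eq:I} holds;
\item the global models coincide on all bounded below $\Sig$ variables;
\item $\PM(A')=\PG(A')$ for every coanalytic event $A'$.
\end{enumerate}
If these conditions fail, $A$ can be taken to be coanalytic.
\end{theorem}

\begin{proof}
Precise trees are tame. So are vacuous ones, because $\Prob_p(\cdot|s)$ is then carried by $sD^{\N}\subseteq\At$. By Theorem~\ref{thm:tame}, it suffices in these cases to check that $\EM(f\vee c|s)\to\EM(f|s)$ as $c\to-\infty$. In the precise case, this holds because every bounded below majorant of $f$ majorises some $f\vee c$. In the vacuous case, every point mass on $sD^{\N}$ is of the form $\Prob_p(\cdot|s)$, so $\EM(f|s)$ is the supremum of $f$ over $sD^{\N}$ and the convergence is clear.

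In every other case, let $\pi_j$ be the map from Proposition~\ref{prop:queries} for $\delta=1/j$. Take an uncountable set $Z$ of universal measure zero, for instance Grzegorek's, and put $A:=\bigcup_{j\geq1}\pi_j^{-1}(Z)$. Then $\PG(A)=1$, while $A$ is universally measurable and polar by Lemma~\ref{lem:gluing}.

Theorem~\ref{thm:sigma} shows that (a) implies (b), and (b) clearly implies (c). If (a) fails, \ref{D:thin} provides an uncountable coanalytic set $Z$ all of whose compact subsets are countable. Since $Z$ is universally measurable, inner regularity shows that it has universal measure zero. The event $A$ built from this $Z$ is coanalytic, so (c) fails.
\end{proof}

By \ref{D:strength}, it follows that ZFC, if consistent, cannot extend the first part of Theorem~\ref{thm:sigma} to coanalytic events. Equivalently, it cannot prove that the conjugate \emph{lower} probabilities of the two models agree on analytic events. It also follows that the equality for all definable bounded below variables has, over ZFC, exactly the consistency strength of an inaccessible cardinal.

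\section{Relation with Earlier Work}\label{sec:relation}

The closest results are those of T'Joens and De Bock \cite{TB}, and those of Vovk \cite{Vovk} and Shafer and Vovk \cite[Chapter~9]{SV} in a prequential setting. All use Choquet's theorem and end at the analytic sets or variables. Theorem~\ref{thm:sigma} contains the theorem of \cite{TB} on bounded below Borel variables. Their other theorem also covers non-increasing limits of finitary gambles, which may be unbounded below; we do not extend that part, and Example~\ref{ex:unbounded} shows what stands in the way. The equality for all variables in the precise finite-state case is due to T'Joens, De Bock and de Cooman \cite{TBC}. More recently, Frongillo \cite{Frongillo} has treated such equalities as minimax theorems and proved a general one for finite time. Our counterexamples depend on the horizon being infinite.

There is also an older line of work in gambling theory. Maitra, Purves and Sudderth \cite{MPS92} proved, for measurable gambling houses on Polish spaces, that the optimal probability of an analytic set is the infimum of the optimal probabilities of the sets $\{\tau<\infty\}$ that contain it, where $\tau$ is a Borel stopping time. This is in substance the analytic part of Theorem~\ref{thm:sigma}, so we claim no novelty for that part or for infinite state spaces as such. The same authors found a set-theoretic independence result for a different question, the measurability of optimal return functions for negative utilities \cite{MPS90}. Another route to regularity beyond Borel sets goes through Martin's auxiliary games \cite{Martin,Crone} and determinacy hypotheses. Coanalytic determinacy is much stronger than \eqref{eq:I}, and we use no determinacy. What is new here, to our knowledge, is the $\Sig$ part of Theorem~\ref{thm:sigma}, Theorems~\ref{thm:solovay} and~\ref{thm:tame}, and the counterexamples and equivalence in Theorem~\ref{thm:stationary}.

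Several of our tools are borrowed. Lemma~\ref{lem:levy} and its upcrossing proof come from \cite{SVT}. The operator $R$ is the optimal return operator of Dubins and Savage \cite{DS}, and iterating such operators transfinitely is an established technique in gambling theory. Running the iteration inside $L[a]$ imitates the proof of the Mansfield--Solovay perfect set theorem \cite[Chapter~25]{Jech}, and the outline of the proof of Theorem~\ref{thm:solovay} is Solovay's \cite{Solovay}. The counting argument in Proposition~\ref{prop:queries} was suggested by the behaviour of Mycielski ideals; see \cite{CRSW}.

\section{Conclusion}

The measure-theoretic and game-theoretic upper expectations are different operators. They coincide on all bounded below variables precisely for the tame trees. They coincide for all trees on the bounded below $\Sig$ variables precisely when $\aleph_1$ is inaccessible to reals. Provided that an inaccessible cardinal is consistent, no bounded below counterexample can be obtained from ZF and dependent choice alone.

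Two questions remain. For variables that are unbounded below, we have characterised the trees with full equality only in the standard stationary case. We also do not know whether the equality for coanalytic events implies \eqref{eq:I} for every tree that is not tame.

\appendix
\section{Proofs}

\subsection{Proofs for the Results in Section~\ref{sec:global}}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Part (i) follows from the monotonicity of $\overline{\mathrm{Q}}_s$. For any supermartingale $M$, the process $(M(\omega^n))_{n\geq|s|}$ is an ordinary supermartingale under $\Prob_p(\cdot|s)$, so optional stopping gives (ii).

For (iii), let $M$ be a supermartingale with $\liminf M\geq f$ on $\Gamma(s)$. For every extension $t$ of $s$ and every $p\sim\PP$, Fatou's lemma gives $M(t)\geq\E_p(\liminf M|t)\geq\uE_p(f|t)\geq0$. Taking $t=s$ yields the inequality in (iii). Moreover, the function that equals $M\wedge1$ on the extensions of $s$, and $1$ elsewhere, belongs to $\Sm$ and has limit inferior at least $f$ on all of $\Omega$. This yields the equality.

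Part (iv) is clear for subsets, and for unions of polar events. If $A_1,A_2,\dots$ are null, fix $s$ and $\epsilon>0$, and take $M_k\in\Sm$ with $M_k(s)<\epsilon2^{-k}$ that tends to $1$ on $A_k$. By monotone convergence, $1\wedge\sum_kM_k$ belongs to $\Sm$. It is less than $\epsilon$ in $s$ and tends to $1$ on $\bigcup_kA_k$.

For (v), fix $p$ and choose Borel $g_k\geq f\wedge k$ with $\E_p(g_k|s)\leq\uE_p(f\wedge k|s)+1/k$. The $g_k$ are uniformly bounded below and $\liminf_kg_k\geq f$, so Fatou's lemma gives $\uE_p(f|s)\leq\sup_k\uE_p(f\wedge k|s)$. The reverse inequality is clear. Now take the supremum over $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:levy}]
Let $U:=\inf_iM_i$. By Lemma~\ref{lem:basic}(iv), it suffices to show, for each rational $r\in(0,1)$, that the set $A_r$ of paths in $\Ex(\mathbf{M})$ along which $U<r$ infinitely often is null. Fix $r'\in(r,1)$.

We define a function $K\geq0$, together with a set of \emph{idle} situations. The situation $\square$ is idle, and $K(\square):=1$. If $t$ is idle and $U(t)\geq r$, then every $tx$ is idle and $K(tx):=K(t)$. If $t$ is idle and $U(t)<r$, a \emph{round} starts. We choose $i$ with $M_i(t)<r$ and put $K(t'):=K(t)M_i(t')/r$ for the strict extensions $t'$ of $t$, up to and including the first one with $M_i(t')>r'$. That situation ends the round and is idle.

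Because $M_i(t)/r<1$ at the start of a round, $K$ is a supermartingale. Along a path in $A_r$, every round ends and is followed by another. Each round multiplies $K$ by more than $r'/r$, so $\limsup K=+\infty$ on $A_r$.

Fix $s$ and $c>K(s)$. On the extensions of $s$, let $M$ equal $K/c$ until this first reaches or exceeds $1$, and let it equal $1$ from then on. Put $M:=1$ in all other situations. Then $M\in\Sm$ tends to $1$ on $A_r$, so $\PG(A_r|s)\leq K(s)/c$. Let $c\to+\infty$.
\end{proof}

\subsection{Proofs for the Results in Section~\ref{sec:beyond}}

\begin{proof}[Proof of Lemma~\ref{lem:scheme}]
(i) Monotonicity and $0\leq Rg\leq1$ are clear, and $F=\{s\}$ gives $Rg\geq g$. Fix $s$, $\rho\in\PP_s$, a finite $\X_0\subseteq\X$ and $\epsilon>0$. For $x\in\X_0$, choose $p_x$ and $F_x$ that attain $Rg(sx)$ to within $\epsilon$. Use $\rho$ in $s$, use $p_x$ in the extensions of $sx$, and take the antichain $\bigcup_{x\in\X_0}F_x$. This shows that $Rg(s)\geq\sum_{x\in\X_0}\rho(x)Rg(sx)-\epsilon$. Hence $Rg\in\Sm$.

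(ii) Fix $s$ with $c:=V_\square(s)>0$. We construct finite antichains $F_n$, maps $u_n\colon F_n\to\Lambda^n$ and trees $p_n\sim\PP$, starting from $F_0:=\{s\}$ and any $p_0$, such that:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item every $t'\in F_{n+1}$ has length greater than $n$ and extends some $t\in F_n$; moreover, $u_{n+1}(t')$ extends $u_n(t)$ and $((t')^{n+1},u_{n+1}(t'))\in T$;
\item $p_{n+1}$ differs from $p_n$ only in extensions of members of $F_n$;
\item $\sum_{t\in F_n}\Prob_{p_n}(t|s)V_{u_n(t)}(t)>c/2$.
\end{enumerate}
Suppose that stage $n$ is complete, and let $\delta>0$. For $t\in F_n$ and $u=u_n(t)$, we have $V_u(t)\leq Rg_u(t)$. So there are $p^t\sim\PP$ and a finite antichain $F^t$ of extensions of $t$ with
\[
\sum_{t'\in F^t}\Prob_{p^t}(t'|t)g_u(t')>V_u(t)-\delta.
\]
Discard from $F^t$ those $t'$ with $g_u(t')=0$. Each remaining $t'$ has length greater than $n$, and has a label $\ell$ with $((t')^{n+1},u\ell)\in T$ and $V_{u\ell}(t')>g_u(t')-\delta$. Put $u_{n+1}(t'):=u\ell$ and $F_{n+1}:=\bigcup_{t\in F_n}F^t$. Let $p_{n+1}$ equal $p^t$ in the extensions of $t\in F_n$, and $p_n$ elsewhere. The sum in (c) decreases by at most $2\delta$, so (c) is preserved if $\delta$ is small enough.

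Members of $F_n$ have length at least $n$. By (b), $p_n(\cdot|t)$ is therefore eventually constant for each $t$; call the limit tree $p\sim\PP$. A strict initial segment of a member of $F_n$ extends no member of any $F_m$ with $m\geq n$, so $\Prob_p(t|s)=\Prob_{p_n}(t|s)$ for $t\in F_n$. By (c), the non-increasing sets $\Gamma(F_n)$ have an intersection of $\Prob_p(\cdot|s)$-probability at least $c/2$. By (a), this intersection is contained in $\pr(T)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absolute}]
(i) Let $\PP'_s$ be a countable subset of $\PP_s$ that is dense in the $\ell^1$ norm. This does not change $\overline{\mathrm{Q}}_s$ on bounded functions. So it does not change $\Sm$ or, by Lemma~\ref{lem:basic}(iii), the null events. Every $p\sim\PP'$ satisfies $p\sim\PP$, so polar events stay polar.

(ii) Membership of $\Sm$ is a countable conjunction of inequalities between series that are computed from $a$ and the function in question. Each sum in the definition of $Rg(s)$ depends only on a finite antichain and on finitely many choices from the enumerated local sets. Hence $Rg(s)$ is the supremum of the same countable set of reals in every transitive model that contains $a$ and $g$.
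\end{proof}

\subsection{Proofs for the Results in Section~\ref{sec:tame}}

\begin{proof}[Proof of Lemma~\ref{lem:atoms}]
If $\omega\in\At$, choose $p\sim\PP$ with $p(\omega_{n+1}|\omega^n)\geq\overline{p}(\omega_{n+1}|\omega^n)-2^{-n}$ for all $n$. Then $\Prob_p(\{\omega\}|\omega^m)\geq1-\sum_{n\geq m}(1-p(\omega_{n+1}|\omega^n))$, which is positive for large $m$. If $\omega\notin\At$, then for $m>|s|$,
\[
\PM(\Gamma(\omega^m)|s)\leq\prod_{n=|s|}^{m-1}\overline{p}(\omega_{n+1}|\omega^n)\leq\exp\Big(-\sum_{n=|s|}^{m-1}\big(1-\overline{p}(\omega_{n+1}|\omega^n)\big)\Big)\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:branching}]
By recursion on $\alpha<\aleph_1$, we choose $p_\alpha\sim\PP$ and a Borel set $B_\alpha\subseteq\Omega\setminus\At$ such that $\Prob_{p_\alpha}(B_\alpha|s)>0$ for some $s$, while $\Prob_{p_\beta}(B_\alpha|t)=0$ for all $\beta<\alpha$ and all $t$. This is possible because a mixture, with positive weights, of the countably many measures $\Prob_{p_\beta}(\cdot|t)$ does not witness tameness. For $\alpha=0$, use any probability measure in place of the mixture.

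Let $I(s,n):=\{\alpha\colon\Prob_{p_\alpha}(B_\alpha|s)>1-\epsilon_n\}$, and call $s$ \emph{$n$-rich} if $I(s,n)$ is uncountable. Let $J$ be the set of $\alpha$ that lie in no countable $I(s,n)$. It omits only countably many $\alpha<\aleph_1$. L\'evy's upward theorem gives, for all $\alpha\in J$, all $s$ and all $n$:
\begin{equation}\label{eq:rich}
\text{for $\Prob_{p_\alpha}(\cdot|s)$-almost all $\omega\in B_\alpha$, the situation $\omega^m$ is $n$-rich for all large $m$.}
\end{equation}
In particular, there is a $0$-rich situation $s_0$. It now suffices to construct, for any $n$-rich $s$, disjoint finite sets $F_0(s)$ and $F_1(s)$ of $(n+1)$-rich strict extensions of $s$, all of one length, that satisfy \ref{B:choice} and~\ref{B:chance}.

Take $\beta<\alpha$ in $I(s,n)\cap J$, and put $P_0:=\Prob_{p_\beta}(\cdot|s)$ and $P_1:=\Prob_{p_\alpha}(\cdot|s)$. Since $P_0(B_\alpha)=0$, inner regularity gives compact subsets $K_0\subseteq B_\beta\setminus B_\alpha$ and $K_1\subseteq B_\alpha$ of $\Gamma(s)$ with $P_i(K_i)>1-\epsilon_n$. For $m>|s|$, let
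\[
F^m_i:=\{\omega^m\colon\omega\in K_i,\ \omega^m\text{ is $(n+1)$-rich},\ \PM(\Gamma(\omega^m)|s)\leq1/4\}.
\]
As $K_0$ and $K_1$ are compact and disjoint, these sets are finite, and they are disjoint for large $m$. By \eqref{eq:rich} and Lemma~\ref{lem:atoms}, $P_i$-almost every $\omega\in K_i$ satisfies $\omega^m\in F^m_i$ for all large $m$. So $\liminf_mP_i(\Gamma(F^m_i))\geq P_i(K_i)>1-\epsilon_n$, and we can take $F_i(s):=F^m_i$ for one sufficiently large $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gluing}]
Let $\nu$ be a Borel probability measure on $\Omega$, and let $\nu'$ be the image under $\pi$ of its restriction to $B$. The set $Z_0$ of atoms of $\nu'$ is countable, and $\nu'$ is atomless off $Z_0$. So $Z\setminus Z_0$ is contained in a Borel set $C$ with $\nu'(C)=0$. The union $\bigcup_{z\in Z}A_z$ then differs from the polar Borel set $\bigcup_{z\in Z\cap Z_0}A_z$ by a subset of $\pi^{-1}(C)$, and $\nu(\pi^{-1}(C))=0$. It is therefore measurable for the completion of $\nu$, and has measure zero whenever $\nu=\Prob_p(\cdot|s)$.
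\end{proof}

\subsection{Proofs for the Results in Section~\ref{sec:stationary}}

\begin{proof}[Proof of Lemma~\ref{lem:words}]
Let $D$ be the set of states whose point mass lies in $\mathcal{C}$. If every member of $\mathcal{C}$ were supported in $D$, convexity would make $\mathcal{C}$ vacuous. So there are $\rho_0\in\mathcal{C}$ and $x^*\notin D$ with $\rho_0(x^*)>0$. By compactness, $\theta:=\max_{\rho\in\mathcal{C}}\rho(x^*)<1$.

For (i), let $F$ be the set of words of length $m$ that contain $x^*$. Each has upper probability at most $\theta$, and $\PM(\Gamma(F))\geq1-(1-\rho_0(x^*))^m>1-\epsilon$ for large $m$.

For (ii), take $\rho_1\in\mathcal{C}$ different from $\rho_0$. By the weak law of large numbers, for each $j\geq0$ there are $m_j\geq1$ and a partition of $\X^{m_j}$ into sets $C_j$ and $C'_j$ such that both $\rho_0^{\otimes m_j}(C_j)$ and $\rho_1^{\otimes m_j}(C'_j)$ exceed $1-\epsilon2^{-j-1}$. Let $E_k$ be the set of concatenations $C_0\cdots C_{k-1}C'_k$. These sets are finite and pairwise disjoint, and their union is an antichain. A precise tree that uses $\rho_0$ during the first $k$ blocks and $\rho_1$ afterwards gives $\Gamma(E_k)$ a probability greater than $1-\epsilon$.
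\end{proof}

\end{document}
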